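# Kac–Moody representations built from colored posets, without the minuscule hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strayer characterized the colored posets whose order ideals carry a Kac–Moody representation in which all simple coroots have eigenvalues in {−1,0,1}. We remove the condition on the eigenvalues. We also allow weighted lowering operators and any real matrix in place of the Cartan matrix. For positive weights, every connected solution is a folding of a heap from an explicit list, up to one elementary modification. In the Kac–Moody case positivity is equivalent to integrability, and only finite and affine types occur. The same theorem classifies the positively weighted differential distributive lattices.

## 1. Introduction

### The problem

Let P be a locally finite poset with a coloring κ: P → Γ and nonzero complex weights w(x). For an order ideal I, the minimal elements of P∖I are *addable* and the maximal elements of I are *removable*. A family 𝓘 of ideals is *admissible* if:

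- **(A1)** It is closed under adding an addable element and removing a removable one.
- **(A2)** For each finite convex S ⊆ P there is I ∈ 𝓘, disjoint from S, such that I ∪ S is an ideal.
- **(A3)** Each I ∈ 𝓘 has finitely many addable and removable elements of each color.

The family of all ideals satisfies (A1) and (A2). Condition (A3) makes the following sums finite. On the complex vector space V with basis 𝓘, put

$$X_aI=\sum_{x\text{ addable},\ \kappa(x)=a}(I+x),\qquad Y_aI=\sum_{y\text{ removable},\ \kappa(y)=a}w(y)\,(I-y),\qquad H_a=[X_a,Y_a].$$

Given a real matrix A indexed by Γ, we ask when

$$[X_a,Y_b]=\delta_{ab}H_a,\quad [H_a,H_b]=0,\quad [H_b,X_a]=A_{ba}X_a,\quad [H_b,Y_a]=-A_{ba}Y_a. \tag{R}$$

If Γ is finite and A is a generalized Cartan matrix, write 𝔤′(A) for the Lie algebra defined by (R) and the Serre relations.

### Previous results

Strayer [S1] takes w ≡ 1, the family of all ideals, and a finite simply laced diagram Γ. His foremost theorem says that V is a 𝔤′(A)-module *with all eigenvalues of the H_a in {−1,0,1}* if and only if P is a "Γ-colored minuscule" poset. This gives a converse to a construction of Green [G]. The multiply laced version is in [S2]. Using work of Green and McGregor-Dorsey [G, M], Strayer [S3] proved that the connected Γ-colored minuscule posets are Proctor's colored minuscule posets [P1] and Green's full heaps.

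Two one-color cases have been studied separately.

- For A = (2) and P finite, Proctor [P2] showed that the connected posets admitting suitable weights are the minuscule posets.
- For A = (0), one obtains the weighted differential distributive lattices of Fomin [F]. Among those with a least element, Stanley [St] classified the unweighted ones. Worley [W1] classified the positively weighted ones under the extra hypothesis that P is "unique-cover-modular". Removing the extra hypothesis is posed as a goal in [W2].

### What is new

Theorem 1 solves (R) for all positive weights, all matrices A and all admissible families. Theorem 2 shows that this covers every integrable Kac–Moody module of the above form, with arbitrary nonzero complex weights. Theorem 3 answers Strayer's question in his own setting with the eigenvalue hypothesis deleted. Corollary 4 removes Worley's extra hypothesis and the need for a least element.

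Many individual examples are classical. The contribution is the proof that there are no others, and it does not use the earlier classifications. Bounding the number of covers and then placing P on a grid is also the strategy of [W1] in the case treated there. Folding of heaps appears in [G]. We do not address the Borel part of Strayer's theorem.

### Two remarks on the setting

*Restriction.* Fix an ideal I and a set of colors Γ′. Let 𝒦 consist of the ideals that differ from I in finitely many elements, all colored by Γ′. Let Q be the set of elements in which some member of 𝒦 differs from I. Thus y ∉ I lies in Q exactly when {z : z ≤ y}∖I is finite and colored by Γ′, and dually for y ∈ I.

It follows that Q is convex, and that J ↦ J∩Q identifies 𝒦 with the ideals of Q that differ finitely from I∩Q. This family satisfies (A1). It satisfies (A2) by taking (I ∪ ↓S)∖↑S inside Q. In particular, taking Γ′ = Γ, our results apply to each connected component of the Hasse diagram of the lattice of ideals separately.

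*Edge weights.* On such a component, nothing is gained by allowing coefficients w(I,y) in Y_a. If all [X_a,Y_b] are diagonal, then w(I,y) = w(I+x,y) whenever both are defined. Any two ideals in which y is removable are joined by such steps through their intersection.

## 2. Statement of the results

Write ℕ = {1,2,…} and [k] = {1,…,k}, and give ℤ² the product order. We also draw ℤ² as

$$\Lambda=\{(n,r)\in\mathbb Z^2:n+r\text{ even}\},\qquad n=j-i,\quad r=i+j,$$

with covers (n,r) ⋖ (n±1,r+1). We call r the *height*.

A *standard heap* is one of the following posets, with the indicated surjection γ onto the vertices of a simple graph Δ.

1. **Rectangles** U×U′, where U and U′ are nonempty intervals of ℤ, possibly infinite. Here γ = j−i and Δ is a path.

2. **Cylinders** ℤ²/ℤ(k,−l), with k,l ≥ 2. Here γ = j−i mod (k+l) and Δ is a cycle.

3. **Staircases** {(i,j) ∈ U² : i ≤ j}, for an interval U with 4 ≤ |U| ≤ ∞, and **strips** {(i,j) : 0 ≤ j−i ≤ m}, with m ≥ 3. Here γ = j−i, except that the diagonal j = i is sent to two vertices according to the parity of i. In a strip the same is done for j−i = m. The graph Δ is $D_{|U|+1}$ or $\tilde D_{m+2}$, respectively.

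4. **Diamond chains.** These are the ordinal sums M\* ⊕ {u,v} ⊕ M, where {u,v} is an antichain, M is [m] or ℕ, and M\* is its dual. We also include the two-way infinite ordinal sum in which two-element antichains alternate with m-element chains. In both cases m ≥ 1. The map γ identifies elements exchanged by the reflections in the horizontal lines through the two-element antichains. The graph Δ is $D_{m+2}$, $D_\infty$ or $\tilde D_{m+3}$, where D₃ = A₃.

5. **Four exceptional heaps**, built from the following two-line arrays.

| Δ | (k_a,k_b,k_c) | first line | second line |
|---|---|---|---|
| E₆ | (1,2,2) | a c c | b b a |
| E₇ | (1,2,3) | a c c c a | b b a b b |
| Ẽ₆ | (2,2,2) | a a c c b b | c b b a a c |
| Ẽ₇ | (1,3,3) | c c c a | b a b b |

The last two arrays are repeated periodically in both directions. The graph Δ is the star whose arms a,b,c have k_a,k_b,k_c vertices.

To build the Hasse diagram, index the columns of the array by consecutive integers i. Column i contributes the points (0,2i) and (0,2i+2) of Λ, which γ sends to the center. A maximal run of a letter g in the first line, occupying columns i₀ ≤ i < i₁, contributes the triangle

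$$\{(-n,r)\in\Lambda: n\ge1,\ 2i_0+n\le r\le 2i_1-n\}. \tag{1}$$

The point (−n,r) is sent to the nth vertex of arm g. Runs in the second line contribute mirror-image triangles on the right. Finally, at each end of the axis n = 0, attach a chain of k_g further elements, where g is the letter missing from the end column. This chain is mapped outward along arm g.

If one line is constantly c and the other alternates a,b, this construction gives the staircases.

Call an upper cover z of x *private* if x is its only lower cover, and dually. Inspection of the list gives three properties.

- **(H1)** Each element has at most two upper and two lower covers.
- **(H2)** For any two distinct elements, γ maps their common lower covers and their common upper covers bijectively onto the same set.
- **(H3)** γ maps the lower covers and private upper covers of x, taken together, bijectively onto the neighbors of γ(x).

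A *folding* of Δ onto A is a pair of maps π: Δ → Γ and ω: Δ → ℝ_{>0} such that

$$2\omega(i)\,\delta_{b,\pi(i)}-\sum_{j\sim i,\ \pi(j)=b}\omega(j)=A_{b,\pi(i)}\qquad(i\in\Delta,\ b\in\Gamma). \tag{2}$$

A *folded heap* is a standard heap with κ = πγ and w = ωγ for some folding.

A poset is *thin* if it is an ordinal sum of antichains of size one or two, indexed by an interval of ℤ. To *split* a thin folded heap, choose disjoint pairs of consecutive one-element summands, the two members of each pair having equal color and weight. Replace each pair by a two-element antichain with the same color and half the weight.

**Theorem 1.** *Let w be positive, 𝓘 admissible, and A any real matrix. Then (R) holds if and only if every connected component of P is a folded heap or a splitting of a thin folded heap. If w ≡ 1, splittings are not needed.*

**Theorem 2.** *Let Γ be finite and A a generalized Cartan matrix. Suppose (R) holds on an admissible family, with nonzero complex weights.*

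(a) *All X_a and Y_a are locally nilpotent if and only if w is positive.*

(b) *In that case the Serre relations hold, so V is an integrable 𝔤′(A)-module.*

(c) *In that case, if A is indecomposable and P ≠ ∅, then A has finite or affine type.*

For finite Γ, the operators are defined on all ideals exactly when P has no infinite antichain.

**Theorem 3.** *Let Γ be finite and A an indecomposable generalized Cartan matrix. Let P have no infinite antichain, let w ≡ 1, and let 𝓘 consist of all ideals. The operators define a representation of 𝔤′(A) if and only if every component of P is a folded heap with ω ≡ 1. For such a component, either Δ is finite, or A has type $A_n^{(1)}$ or $C_n^{(1)}$ and the component is ℕ², (−ℕ)² or ℤ×[k].*

*If Γ is simply laced, the possible components are exactly the following.*

(a) *If Γ is not a cycle: the connected Γ-colored minuscule posets.*

(b) *If Γ is an n-cycle: ℕ², (−ℕ)², ℤ×[k], and the cylinders with n | k+l. Each is colored by j−i mod n, up to an automorphism of Γ.*

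For example, the finite ideals of ℕ² give the usual Fock space (see [MM]), on which the H_a have unbounded eigenvalues. For a weighted example, the chain with colors 1,2,1,1,2,1 and weights 1,1,2,2,1,1 gives the 7-dimensional representation of G₂.

**Corollary 4.** *For one color, A = (0) and positive weights, the possible components of P are exactly the infinite standard heaps and the two-way infinite thin posets.*

*In particular, suppose that all principal ideals of P are finite, that w is positive, and that every finite ideal has finitely many addable elements. Then*

$$\sum_{x\text{ addable}}w(x)-\sum_{y\text{ removable}}w(y)$$

*is constant on finite ideals if and only if P is a finite disjoint union of the following, each with its weights multiplied by a positive constant:*

- *ℕ², with w = 1;*
- *[k]×ℕ, with w(i,j) = k+j−i;*
- *{(i,j) ∈ ℕ² : i ≤ j}, with w = 1 on the diagonal and w = 2 elsewhere.*

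## 3. Local form of the relations

Let ε_a be the unit vectors indexed by Γ, and let α_a = (A_{ba})_b. Put e(x) = w(x)ε_{κ(x)}, and write e(S) for the sum of e over a set S. Define

$$h(I)=e(\text{removable elements of }I)-e(\text{addable elements of }I).$$

The off-diagonal terms of X_aY_bI and Y_bX_aI cancel. Indeed, both are indexed by the incomparable pairs consisting of an addable x of color a and a removable y of color b. Hence [X_a,Y_b]I = δ_{ab}h_a(I)I, and (R) is equivalent to

$$h(I+x)-h(I)=\alpha_{\kappa(x)}\qquad(I\in\mathcal I,\ x\text{ addable}). \tag{3}$$

Until Section 6, assume that w is positive. A *label* is a positive multiple of some ε_a, and its color is a. Vectors are ordered coordinatewise. For a label u of color a, put

$$F(u)=2u-\alpha_a.$$

We use two immediate facts. First,

$$F(u+d)=F(u)+2d\quad\text{if }d\ge0\text{ and }u,\ u+d\text{ are labels}. \tag{4}$$

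Second, if u, v and u+v are labels, they have the same color, so F(u+v) = ½(F(u)+F(v)) + u+v. For such labels,

$$F(u)\ge g\ \text{ and }\ F(v)\ge g\quad\Longrightarrow\quad F(u+v)\ge g+u+v. \tag{5}$$

**Proposition 5.** *The relations (R) hold if and only if the following conditions hold.*

- **(L1)** *Each element has at most two upper and two lower covers.*
- **(L2)** *For any two distinct elements, e(common lower covers) = e(common upper covers).*
- **(L3)** *F(e(x)) = e(lower covers of x) + e(private upper covers of x) for every x.*

Given (L1) and (L2), condition (L3) is equivalent to its order dual.

*Proof.* Assume (3). Let x₁,…,x_m be distinct addable elements of I. For ξ ∈ {0,1}^m, put I_ξ = I ∪ {x_i : ξ_i = 1}. By (3), h(I_ξ) is an affine function of ξ. By definition it equals

$$\sum_i(2\xi_i-1)e(x_i)+\sum_y e(y)\prod_{x_i>y}(1-\xi_i)-\sum_z e(z)\prod_{x_i<z}\xi_i, \tag{6}$$

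where y runs over the removable elements of I, and z over the addable elements of I ∪ {x₁,…,x_m}.

Suppose an element covers, or is covered by, three elements x₁,x₂,x₃. These four elements form a convex set. By (A1) and (A2), we can choose I so that the first element occurs as a z or a y in (6). The coefficient of ξ₁ξ₂ξ₃ is then minus a nonempty sum of labels. This contradicts affineness and proves (L1).

For incomparable x₁,x₂, choose I in which both are addable. By (L1), every common lower cover occurs as a y, and every common upper cover occurs as a z. The vanishing of the coefficient of ξ₁ξ₂ is therefore (L2). For comparable elements, (L2) is vacuous.

Now assume (L1) and (L2), and let x be addable to I. Then

$$h(I+x)-h(I)=2e(x)-e\{y\lessdot x: y\text{ removable in }I\}-e\{z\gtrdot x:z\text{ addable to }I+x\}.$$

Private covers of x always occur in these sets. A lower cover shared with another element u occurs exactly when u ∉ I. An upper cover shared with u occurs exactly when u ∈ I. By (L2), the total subtracted is thus the right side of (L3), whatever I is. Every x is addable to some member of 𝓘, so (3) is equivalent to (L3). ∎

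By (H1)–(H3), a standard heap whose labels factor through γ satisfies (L1) and (L2), and satisfies (L3) exactly when (2) holds. In particular, folded heaps satisfy the local conditions.

In Sections 4 and 5, P is a connected labelled poset satisfying (L1)–(L3). To show that P is a folded heap, it suffices to identify it with a standard heap so that its labels factor through γ.

## 4. Rows

Call two distinct elements *siblings* if they have a common lower cover. By (L2) and positivity, this is equivalent to having a common upper cover. Each element has at most two siblings. A *row* is a connected component of the sibling graph.

Let R be a row whose set R⁺ of upper covers is nonempty. Upper covers of one element are siblings, and siblings share an upper cover, so R⁺ is connected in the sibling graph. Every lower cover of an element of R⁺ lies in R, so R⁺ is closed under taking siblings. Thus R⁺ is a row, and its set of lower covers is R. The dual statements also hold. Since P is connected, all rows arise from one row by moving up and down.

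The covers between R and R⁺ form a connected bipartite graph with degrees at most two. We call it a *zigzag*. It is a path or a cycle, and siblings are exactly the vertices at distance two in it. A zigzag that is a 4-cycle is a *bowtie*.

An *end* of a row is an element with fewer than two siblings. A row has no ends exactly when its zigzags above and below are two-way infinite paths or cycles of length greater than four. Hence either no row has an end or every row has one.

### Rows without ends

List one row in order along height 0 of Λ, periodically if it is a cycle. Following the zigzags extends this to a surjection f: Λ → P. It maps the two upper covers of each point bijectively onto those of its image, and likewise for lower covers.

If f(p) = f(q), the horizontal lines through p and q traverse the same row. So there is a symmetry

$$g(n,r)=(\pm n+n_0,\ r+r_0)$$

of Λ with g(p) = q and fg = f on the line through p. One line determines f, so fg = f everywhere. Thus P = Λ/G, where G is the group of all such symmetries preserving f.

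The group G identifies neither siblings nor distinct comparable points. This excludes the minus sign: if r₀ ≠ 0 then g² is a vertical translation, and if r₀ = 0 then g exchanges two siblings.

So, in the coordinates (i,j), G is a subgroup of ℤ² with no nonzero vector ≥ 0. It is therefore trivial or generated by (k,−l) with k,l ≥ 1. If k = 1, the two upper covers (1,0) ≡ (0,l) and (0,1) of the origin would have equal or comparable images. Hence k ≥ 2, and similarly l ≥ 2.

Thus P is ℤ² or a cylinder. There are no bowties, so (L2) makes the labels constant along diagonals. They therefore factor through γ.

### Rows with ends

From now on every row has one or two ends. If R⁺ is nonempty, each end of R is covered by an end of R⁺. The sequence R,R⁺,R⁺⁺,… cannot return to R, since that would give an infinite increasing chain in a finite set of ends. So the rows can be written R_r, with r in an interval of ℤ.

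If every zigzag is complete bipartite, then P is thin. We treat this case now, and the other case in Section 5.

For a thin poset put E_r = e(R_r), with E_r = 0 outside the range of rows. The local conditions say exactly that

$$\begin{aligned}F(E_r)&=E_{r-1}+E_{r+1}&&\text{if }|R_r|=1,\\ F(e(x))=F(e(y))&=E_{r-1}=E_{r+1}&&\text{if }R_r=\{x,y\}.\end{aligned} \tag{7}$$

Consider two consecutive singleton rows labelled 2u, lying between rows with totals E and E′. Their equations read E+2u = F(2u) = E′+2u, that is, E = E′ = F(u). These are the equations for one row with labels u,u. The equations at other rows see the same total 2u in both cases. So splitting and its inverse preserve (7). This completes the "if" direction of Theorem 1.

Conversely, let P be thin. If the two elements of a row have the same color, (7) shows that they have the same label. Undo the splitting at every such row, unless w ≡ 1, in which case do nothing. In either case, E_r now determines the multiset of labels in R_r.

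By (7), a nonzero E_r and either neighboring total determine the other neighboring total, by the same rule in both directions. By induction, the sequence of labelled rows is symmetric about every two-element row. There are three possibilities.

- With no two-element row, the poset is a chain, which is a rectangle with γ injective.
- With exactly one, it is M\* ⊕ {u,v} ⊕ M.
- With at least two, reflect repeatedly in two nearest ones, separated by m singleton rows. This gives the periodic diamond chain if m ≥ 1, and the cylinder with k = l = 2 if m = 0.

In each case the symmetry shows that the labels factor through γ.

## 5. The remaining case

Suppose that some zigzag is not complete bipartite. It is then a path joining two rows with at least two elements each. Extend these two rows to a maximal sequence of consecutive rows, each with at least two elements, with no bowtie between them.

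If this sequence has a top row R, then R⁺ is either a singleton or is joined to R by a bowtie. In both cases |R| = 2. Adjoin a *cap* covering the two elements of R. In the first case the cap is the element of R⁺. In the second case it is a new *virtual* element, to which we assign the vector e(R⁺). This vector is a label, since by (L2) it equals the label of the unique common lower cover of R. Do the same at the bottom, and call the result B.

The zigzags of B are paths, so we can draw B in Λ one row at a time. The row at height r consists of the points with λ(r) ≤ n ≤ ρ(r). Each of λ and ρ is either identically infinite or changes by ±1 at every step. The covers of B are exactly the covers of Λ between its points.

### Spines

A *diamond* consists of four points (n,r), (n±1,r+1), (n,r+2) of B. By (L2), its top and bottom have the same label s. If its sides have labels p and q, its *excess* is

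$$t=F(s)-p-q.$$

If the top is not virtual, (L3) shows that t is the total label of its private upper covers in P. The dual statement holds for the bottom. If the top or bottom is virtual, apply (5), with g = p+q, to the two elements it replaces. This gives

$$t\ge s\qquad\text{for a diamond containing a virtual cap}. \tag{8}$$

Call a diamond *heavy* if t ≠ 0. A *left notch* is a point (λ(r),r) with λ(r−1) = λ(r+1) = λ(r)−1. Right notches are defined symmetrically.

A notch is not a cap, so it has a sibling. It is therefore the top of a diamond, and its private upper cover makes that diamond heavy. Conversely, if the top of a heavy diamond is not a cap, then its private upper cover makes it a notch, on exactly one side.

Suppose it is a left notch. It is also the bottom of a diamond, whose left side has label t. The right sides of the two diamonds have equal labels, since they are the bottom and top of a third diamond. We obtain:

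> **Swap rule.** Crossing a left notch exchanges the left label with the excess and preserves the right label. The symmetric statement holds for right notches.

In particular, the next diamond is heavy. So each heavy diamond belongs to a *spine*: a vertical stack of heavy diamonds that runs through the whole height of B and ends only at caps. Consecutive diamonds of a spine meet in a notch, and every notch lies on a spine. A spine has at least two diamonds, since B has at least two rows besides its caps.

### No spine

By (8), the caps are not virtual. They have no covers outside B, because such covers would be private. So B = P.

There are no notches, so λ has no local maximum and ρ has no local minimum. Each boundary therefore consists of at most two straight segments. In the coordinates (i,j), these impose constant lower or upper bounds on i and j. The two boundaries meet at each cap, so these bounds also give the correct range of heights. Thus P is a rectangle, and its diamonds make the labels constant along diagonals.

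### At least two spines

A cap would lie on the axis of every spine. So there are no caps, and B = P.

Take two spines with axes n = n₁ and n = n₂, where n₁ < n₂. At every height, the second has a point to the right of the first axis. So all notches on the first are left notches. Symmetrically, all notches on the second are right notches.

Hence P is the strip n₁−1 ≤ n ≤ n₂+1. Diamonds make the labels constant on each inner vertical line. By the swap rule, they have period two along each outer line. They therefore factor through γ.

### Exactly one spine

Put its axis at n = 0, and let s be the common label on the axis. Name the left label, right label and excess of one diamond by the letters a,b,c, and propagate the names by the swap rule. Different letters may carry equal labels.

The names of the left and right sides form a two-line array with at least two columns. It has the following property:

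> **(∗)** From one column to the next, exactly one line changes, and it changes to the missing letter.

In particular, all three letters occur.

**Step 1: runs.** Consider a maximal run in the first line. At its finite ends λ = 0. Between them λ is negative and has no local maximum. Thus the part of B to the left of the axis at these heights is the triangle (1), with i₀ or i₁ infinite if the run is infinite.

Diamonds make the labels constant on each vertical line of this triangle. Write t_n for the label at distance n from the axis, and put t₀ = s. If the run has length k, then (L3) gives

$$F(t_n)=t_{n-1}+t_{n+1}\quad(1\le n\le k),\qquad t_{k+1}=0\ \text{ if }k<\infty. \tag{9}$$

The same holds on the right. So s and t₁ determine k and all the t_n. All runs of a given letter therefore have the same labels and the same length, which we call the length of the letter.

**Step 2: the array.** Suppose two letters, say a and b, have length one. By (∗) they never share a column. So one line is constantly c and the other alternates a,b. This is a staircase array.

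Otherwise at most one letter has length one. By (∗), the entries opposite a run alternate between the other two letters, and those opposite its interior are runs of length one. So all lengths are at most three, and a length three forces a length one. Up to renaming, the lengths are

$$(2,2,2),\quad(1,2,2),\quad(1,2,3),\quad\text{or}\quad(1,3,3).$$

One column, together with the positions of its entries in their runs, determines the whole array. Indeed, when one run ends, the missing letter starts a run, and when both end, the array ends. We choose the starting column as follows.

- For (2,2,2), every column contains the first entry of one run and the last entry of the other.
- For (1,2,2), take a column containing a. Its other entry is first or last in its run.
- For (1,2,3) and (1,3,3), take the middle column of a c-run. Its other entry is a.

Up to renaming letters and exchanging lines, the results are the four arrays of Section 2.

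**Step 3: the ends.** Suppose B has a top cap; the bottom is dual. Let p and q be the side labels of the last diamond. By (∗), one of their letters has length one, say that of p. Let t₁,…,t_k be the sequence (9) of the missing letter. By Step 2 and (9),

$$k\le3,\qquad F(p)=s,\qquad F(q)\ge s,\qquad F(s)=p+q+t_1.$$

*Claim: there is no i with 0 ≤ i ≤ k and t_{i+1} ≥ t_i.*

Suppose t_{i+1} = t_i+d with d ≥ 0. We use (4) and (9) repeatedly, noting that every nonzero term of the sequence is a label.

If i ≥ 1, then t_{i+2} = t_{i−1}+3d ≠ 0. This forces i = 1 and k = 3. Then t₃ = s+3d, so

$$t_4=F(s)+6d-t_2=p+q+5d\ne0,$$

a contradiction.

If i = 0, we obtain in turn

$$t_2=p+q+3d,\qquad t_3=2q+5d,\qquad t_4=F(q)+(q-p)+7d.$$

Since t₂ is a label, p and q have the same color. Hence 2(q−p) = F(q)−F(p) ≥ 0. So t₄ ≥ s, again contradicting k ≤ 3. This proves the claim.

By the case i = 0 and (8), the cap is not virtual. Suppose inductively that the rows of P, from the cap upward, begin with singletons labelled t₀,…,t_j, where j ≤ k. By (L3), the next row has total label t_{j+1}. If j = k, it is empty. If j < k and it had two elements, then (5) with g = t_j would give

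$$t_j+t_{j+2}=F(t_{j+1})\ge t_j+t_{j+1},$$

contrary to the claim. So it is a singleton.

Thus P continues beyond the cap as a chain labelled t₁,…,t_k, and then stops. It is exactly the heap built from the array, and its labels factor through γ. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Every graph Δ in our list is a finite Dynkin diagram, an affine Dynkin diagram, an infinite path, or D_∞. The heap is finite exactly in the first case. For a function f on Δ, put

$$(Cf)(i)=2f(i)-\sum_{j\sim i}f(j).$$

**Lemma 6.** *Let f be a positive function on Δ, and let η > 0. If Cf ≥ η everywhere, then Δ is a finite Dynkin diagram. If Cf ≤ −η everywhere, then f is unbounded.*

*Proof.* If Δ is finite, there is a positive vector δ with Cδ ≥ 0, and with Cδ = 0 in the affine case. The identity ⟨δ,Cf⟩ = ⟨Cδ,f⟩ excludes Cf ≤ −η. It also excludes Cf ≥ η in the affine case.

If Δ is infinite, it contains a ray of vertices of degree two. Along this ray, −Cf is the second difference of f. So Cf ≥ η would make f eventually negative, and Cf ≤ −η makes f unbounded. ∎

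**(a)** Fix a color a and I ∈ 𝓘. Form the restriction (Q,𝒦) of Section 1, with Γ′ = {a}. The span of 𝒦 is stable under X_a and Y_a, and satisfies (R) for the matrix (2).

Suppose w is positive. By Theorem 1, each component of Q comes from a folding with Cω = 2. By Lemma 6, it is finite. Each component contains an addable or removable element of I, so Q is finite by (A3). Hence V is a direct sum of finite-dimensional modules for ⟨X_a,Y_a,H_a⟩, and X_a and Y_a are locally nilpotent.

For the converse, suppose X_a and Y_a are locally nilpotent. For J ∈ 𝒦, the ideal I∪J occurs with nonzero coefficient in a power of X_a applied to I. Likewise I∩J occurs in a power of Y_a applied to I. There is no cancellation, since all orders of removal give the same product of weights. So 𝒦 and Q are finite.

Positivity in this finite situation goes back to Proctor [P2]; we include a proof. For y ∈ Q, let T_y(J) be 1 if y is removable in J, −1 if it is addable, and 0 otherwise. Then h_a = Σ_y w(y)T_y on 𝒦. The Gram matrix

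$$G_{yz}=\sum_{J\in\mathcal K}T_y(J)T_z(J)=\sum_{J:\ y\text{ addable}}\bigl(T_z(J+y)-T_z(J)\bigr)$$

is real and positive semidefinite. Its off-diagonal entries are nonpositive, because adding y can only destroy the removability or create the addability of another element. By (3),

$$(Gw)_y=2\,\#\{J\in\mathcal K:y\text{ is addable to }J\}>0.$$

Any real vector u for which all entries of Gu are positive is itself positive. To see this, write u = u₊−u₋ with u₊,u₋ nonnegative and of disjoint support. Then

$$u_-^{\mathsf T}Gu=u_-^{\mathsf T}Gu_+-u_-^{\mathsf T}Gu_-\le0,$$

so u₋ = 0. A zero entry u_y would then give (Gu)_y ≤ 0.

Apply this to u = Re w + τ Im w for every real τ. It follows that w is real and positive on Q. By (A2), every element of P belongs to some such Q.

**(b)** For a ≠ b, put Z = (ad X_a)^{1−A_{ab}}X_b. The usual 𝔰𝔩₂ calculation from (R) gives

$$[Y_a,Z]=0,\qquad [H_a,Z]=(2-A_{ab})Z.$$

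For finite-dimensional summands W and W′ as in (a), the block of Z in Hom(W,W′) is killed by Y_a and has positive weight. In a finite-dimensional 𝔰𝔩₂-module, such a vector is zero. Hence Z = 0. The argument for the operators Y_a is symmetric.

**(c)** Suppose A has indefinite type. By [K, Theorem 4.3], there are c_b > 0 with Σ_b c_bA_{ba} < 0 for all a. Theorem 1 supplies a folding (π,ω) of some Δ. For f(i) = c_{π(i)}ω(i), equation (2) gives

$$(Cf)(i)=\sum_b c_bA_{b,\pi(i)}\le-\eta$$

for some fixed η > 0. By Lemma 6, f is unbounded.

On the other hand, let i ∈ Δ have color a. Since A is indecomposable and |Γ| ≥ 2, there is b ≠ a with A_{ba} < 0. By (2), i has a neighbor j of color b. Equation (2) at j gives ω(i) ≤ |A_{ab}|. So f is bounded, a contradiction. ∎

## 7. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* The first assertion follows from Theorems 1 and 2(b).

With ω ≡ 1, equation (2) says that adjacent vertices have different colors, and that each vertex of color a has exactly −A_{ba} neighbors of color b ≠ a. So the degree of a vertex, and by induction its distance to the nearest leaf, depend only on its color. Since Γ is finite, Δ is neither the one-way infinite path nor D_∞.

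If Δ is the two-way infinite path, then Σ_{b≠a}|A_{ba}| = 2 for every a. So A has type $A_n^{(1)}$ or $C_n^{(1)}$. The rectangles with this Δ and no infinite antichain are, up to isomorphism, ℕ², (−ℕ)² and ℤ×[k].

If Γ is simply laced, (2) says that π is a covering map of graphs. A covering with d sheets multiplies the number of vertices minus the number of edges by d. So if Δ is a finite tree, π is an isomorphism. Otherwise Δ is a cycle or the two-way infinite path, and Γ is a cycle. The coverings of an n-cycle give (b).

In case (a), each component is a standard heap over the tree Δ = Γ. In these heaps, elements of equal color are comparable. So the H_a for that component have eigenvalues in {−1,0,1}, and the component is Γ-colored minuscule by Strayer's theorem quoted in Section 1. Conversely, that theorem and Proposition 5 show that every Γ-colored minuscule poset satisfies (L1)–(L3). These conditions are inherited by disjoint unions. ∎

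*Proof of Corollary 4.* For A = (0), equation (2) is Cω = 0. It has no positive solution on a finite Dynkin diagram. On every other Δ it has exactly one, up to scaling:

- the null vector on an affine diagram;
- the constant function on the two-way infinite path;
- 1,2,3,… on the one-way infinite path;
- 1 on the two leaves of D_∞ and 2 elsewhere.

So the folded heaps are exactly the infinite standard heaps. The thin ones are two-way infinite, except for the chains ℕ and −ℕ. These two have no equal consecutive weights, so they cannot be split. Every two-way infinite thin poset is a splitting of the chain ℤ with constant weight; this is the family found in [W1]. This proves the first assertion.

For the second, the finite ideals form an admissible family, and any two are joined by adding and removing elements. By (3), the stated constancy is therefore equivalent to (R) with A = (0). The empty ideal has finitely many addable elements, so P has finitely many components. Among the posets just found, those with finite principal ideals are ℕ², [k]×ℕ and the staircase on ℕ, with the stated weights. ∎
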